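\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{ExampleNoNumber}{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Finiteness in boundary rigidity]{A priori estimates and finiteness in the boundary rigidity problem}
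\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simple Riemannian metrics, in any dimension, that share a given boundary distance function. We prove that a bound and a modulus of continuity for the curvature tensor of such a metric force bounds for all its covariant derivatives. Together with the recent solution of the tensor tomography problem on simple manifolds, this shows that the boundary distances determine the metric up to finitely many possibilities in each such curvature class. The metrics need not be close to each other, and no convex foliation, curvature sign or analyticity is assumed. We also obtain a local Lipschitz estimate of the form $L^2\to H^{1/2}$ for the nonlinear problem. The main proof applies the Pestov identity to the Riccati equation twice, once globally and once localized in frequency.
\end{abstract}

\maketitle

\section{Introduction}

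The mechanism behind this paper can already be seen for the transport equation in the Euclidean plane.

\begin{ExampleNoNumber}
Suppose that
\[
v\cdot\nabla_x u(x,v)=f(x)+E(x,v),\qquad x\in\mR^2,\ v\in S^1,
\]
where all three functions are smooth and compactly supported. Let $0<\eps<1$. For fixed $\xi$, the directions with $\abs{v\cdot\xi}\leq\eps\abs{\xi}$ form a set of measure at least $4\eps$, and on this set the Fourier transforms in $x$ satisfy
\[
\abs{\hat f(\xi)}\leq \eps\abs{\xi}\,\abs{\hat u(\xi,v)}+\abs{\hat E(\xi,v)}.
\]
Taking $L^2$ norms over these directions and over $\xi$ gives
\begin{equation}\label{eq:example}
\norm{f}_{L^2}\leq \frac{\sqrt{\eps}}{2}\norm{\nabla_x u}_{L^2}+\frac{1}{2\sqrt\eps}\norm{E}_{L^2}.
\end{equation}
\end{ExampleNoNumber}

Although $f$ has the same order as $\nabla_x u$, the constant relating them in \eqref{eq:example} is as small as we like. Any estimate in the opposite direction therefore bounds both quantities by terms of lower order. We will carry out this scheme for a nonlinear transport equation on a Riemannian manifold, where $f$ is a high derivative of the curvature and $u$ is a high derivative of the shape operator of geodesic spheres. The outcome is an a priori estimate for the boundary rigidity problem.

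Let $(M,g)$ be a compact connected Riemannian manifold of dimension $d\geq 2$ with boundary. Metrics are $C^\infty$ unless we say otherwise. The manifold is \emph{simple} if $\p M$ is strictly convex, every geodesic reaches $\p M$ in finite time, and there are no conjugate points. Then $M$ is a ball, and any two points are joined by a unique geodesic, which is minimizing \cite[Section 3.8]{PSU23}. We write $\rho_g$ for the restriction of the distance function to $\p M\times\p M$. Two metrics are \emph{equivalent} if they are related by a diffeomorphism of $M$ that fixes $\p M$ pointwise. Michel \cite{Mi81} conjectured that simple metrics with the same $\rho_g$ are equivalent.

The derivative of $g\mapsto\rho_g$ in the direction of a symmetric $2$-tensor $f$ is $\frac12 I_2f$, where
\[
I_2f(\gamma)=\int_\gamma f(\dot\gamma,\dot\gamma)\,dt
\]
is the geodesic X-ray transform. Let $d^s$ be the symmetrized covariant derivative and $\delta^s$ the divergence. One calls $I_2$ \emph{s-injective} if $I_2f=0$ and $\delta^sf=0$ imply $f=0$. This was long known in non-positive curvature \cite{PeSh88}, and it has recently been established for all smooth simple manifolds \cite[Theorem 1.1]{TT26}. By the work of Stefanov and Uhlmann, s-injectivity settles Michel's conjecture locally.

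\begin{Theorem}[\cite{SU04,SU05} and \cite{TT26}]\label{thm:local}
Let $(M,g_0)$ be simple. There are $k$ and $\eps>0$ such that every metric $g$ with $\norm{g-g_0}_{C^k}<\eps$ and $\rho_g=\rho_{g_0}$ is equivalent to $g_0$.
\end{Theorem}

To draw a global conclusion from Theorem \ref{thm:local}, one needs to know that the metrics with given boundary distances form a compact set in a topology of high order. We show that the boundary distances supply all the necessary derivatives, as soon as the curvature is controlled in $C^0$.

\begin{Definition}
Let $(M,g_0)$ be simple, let $\Lambda>0$, and let $\omega$ be a modulus of continuity, that is, a nondecreasing function on $[0,\infty)$ with $\omega(0)=\omega(0+)=0$. We denote by $\cS(g_0,\Lambda,\omega)$ the set of simple metrics $g$ on $M$ with $\rho_g=\rho_{g_0}$ whose curvature tensor satisfies
\[
\abs{\Rm}\leq\Lambda,\qquad \abs{P_{x,y}\Rm(x)-\Rm(y)}\leq\omega(\mathrm{dist}(x,y)),\quad x,y\in M.
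\]
Here $P_{x,y}$ is parallel transport along the geodesic from $x$ to $y$, and everything refers to $g$.
\end{Definition}

Every simple metric with the boundary distances of $g_0$ lies in one of these sets. Our main results are the following.

\begin{Theorem}\label{thm:apriori}
For every $k\geq0$ there is a constant $C_k$, depending only on $k$, $(M,g_0)$, $\Lambda$ and $\omega$, such that
\[
\sup_M\,\abs{\nabla^k\Rm}\leq C_k\qquad\text{for all } g\in\cS(g_0,\Lambda,\omega).
\]
\end{Theorem}

\begin{Theorem}\label{thm:finite}
For every simple manifold $(M,g_0)$ and all $\Lambda$ and $\omega$, the set $\cS(g_0,\Lambda,\omega)$ contains only finitely many equivalence classes.
\end{Theorem}

\begin{Corollary}\label{cor:ricci}
For every simple manifold $(M,g_0)$ and every $\Lambda$, there are only finitely many equivalence classes of simple metrics $g$ with $\rho_g=\rho_{g_0}$ and $\abs{\nabla\Ric}\leq\Lambda$.
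\end{Corollary}

Theorem \ref{thm:apriori} does not use \cite{TT26}. Theorem \ref{thm:finite} uses it through Theorem \ref{thm:local}. We stress that these results fall short of Michel's conjecture: we do not show that the finite number is at most one, and we do not remove the hypothesis on the curvature.

Near each solution, the half-derivative stability of the linear problem carries over to the nonlinear one with no loss in the exponent. Let $(M_1,g_0)$ be a slightly larger simple manifold, and parametrize its geodesics by the set $\p_+SM_1$ of inward unit vectors at $\p M_1$. Let $h_g$ be the function on $\p_+SM_1$ that equals $\rho_g(x,y)-\rho_{g_0}(x,y)$ if the $g_0$-geodesic enters $M$ at $x$ and leaves it at $y$, and equals zero if the geodesic misses $M$.

\begin{Theorem}\label{thm:lipschitz}
Let $(M,g_0)$ be simple. There are $k=k(d)$ and $\eps,C>0$ with the following property. If $\norm{g-g_0}_{C^k}<\eps$, then there is a $C^{k-1}$ diffeomorphism $\psi$ of $M$ fixing $\p M$ pointwise such that
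\[
\norm{\psi^*g-g_0}_{L^2(M)}\leq C\norm{h_g}_{H^{1/2}(\p_+SM_1)}.
\]
\end{Theorem}

The proof of Theorem \ref{thm:apriori} involves no gauge and never compares two metrics in the interior. We work with the shape operator $U$ of the spheres centred at points outside $M$. It solves the Riccati equation $XU+U^2+R=0$, and the data determine it outside $M$. For high derivatives we prove, up to terms that can be absorbed,
\[
\norm{D^{k+1}U}\leq C\norm{\nabla^k\Rm}\qquad\text{and}\qquad \norm{\nabla^k\Rm}\leq\eps\norm{D^{k+1}U}.
\]
The first inequality comes from the Pestov identity and the absence of conjugate points. The second is the analogue of \eqref{eq:example}. It comes from the Bianchi identity and from the iteration over spherical harmonics that Paternain and Salo \cite{PS21} use for their sharp stability estimate. Their iteration runs through all degrees and needs non-positive curvature. We stop it after finitely many steps, so that the curvature contributes only a lower order term, whatever its sign.

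\subsection{Related results and alternative approaches}
Michel's conjecture holds for surfaces \cite{PU05}; see \cite{St26} for recent extensions to surfaces with conjugate points. For $d\geq3$ it holds within a conformal class \cite{Mu81}, near the Euclidean metric \cite{BI10}, and in the presence of a strictly convex foliation \cite{SUV21}. In these cases one has uniqueness, which is stronger than Theorem \ref{thm:finite}. However, simple manifolds of dimension $d\geq 3$ need not have a convex foliation: see \cite{Am26}, which also describes independent examples of Lam, of Jia, and of Korshunov and Petrunin. Our theorems apply to these manifolds as well.

Local rigidity under a curvature condition was proved in \cite{CDS00}, and local rigidity with H\"older stability near s-injective metrics in \cite{SU05}. These results assume bounds on several derivatives of the unknown metric. Theorem \ref{thm:apriori} is closer in spirit to the compactness theorem for isospectral surfaces \cite{OPS88}, where the higher derivatives of the curvature are controlled by heat invariants. Here that role is played by an energy estimate along the geodesic flow.

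The frequency localized Pestov identity that we use is taken from \cite{PS21} and goes back to \cite{GK80,PSU15}. Pestov identities on the frame bundle appear in \cite{CLMS23}. Sharp $L^2\to H^{1/2}$ estimates for $I_2$ are due to \cite{AS20,PS21}. Theorem \ref{thm:lipschitz} is a short consequence of the estimate in \cite{AS20} and of the interpolation method of \cite{SU05}; the only additional point is that the quadratic remainder can be absorbed completely.

\section{Geometric preliminaries}\label{sec:prelim}

Until Section \ref{sec:final}, $g$ is an element of $\cS(g_0,\Lambda,\omega)$. Constants and moduli of continuity are \emph{uniform}: they may depend on $(M,g_0)$, $\Lambda$, $\omega$, the number of derivatives taken and any parameter shown as a subscript, but not on $g$. \\[-5pt]

\noindent{\bf A common extension.}
Extend $g_0$ beyond $M$, and let $M_1$ and $M_2$ be the closed neighbourhoods of $M$ of radii $\delta$ and $2\delta$. We fix $\delta$ so small that $(M_1,g_0)$ and $(M_2,g_0)$ are simple and all hypersurfaces parallel to $\p M$ in the \emph{collar} $M_2\setminus M^{\mathrm{int}}$ are strictly convex. A geodesic that leaves $M$ then never returns. We also fix $\chi,\tilde\chi\in C_c^\infty(M_1^{\mathrm{int}})$ with $\chi=1$ near $M$ and $\tilde\chi=1$ near the support of $\chi$.

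\begin{Lemma}\label{lem:extension}
Let $g$ be simple with $\rho_g=\rho_{g_0}$. After $g$ is replaced by an equivalent metric, its extension by $g_0$ is a smooth simple metric on $M_2$. Moreover, if a $g_0$-geodesic segment begins and ends in the collar, then the $g$-geodesic with the same initial vector and the same length has the same final vector.
\end{Lemma}

\begin{proof}
By \cite[Theorem 2.1]{LSU03}, $g$ is equivalent to a metric with the same Taylor series as $g_0$ along $\p M$. Its extension is therefore smooth. For simple metrics that agree on $\p M$, equal boundary distances give equal scattering relations and travel times \cite{Mi81}. This proves the last statement and shows that $(M_2,g)$ is non-trapping.

It also follows that the endpoints of a maximal $g$-geodesic in $M_2$ are never conjugate, since this is true for $g_0$. Hence the Morse index of maximal geodesics is constant on the connected set of strictly inward unit vectors at $\p M_2$. It vanishes for short geodesics, so there are no conjugate points.
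\end{proof}

From now on $g$ denotes the extension. The lengths of geodesics in $M_2$ are bounded by a fixed number $L$, and the volume is fixed by Santal\'o's formula. Since a geodesic meets $M$ in at most one segment, we may enlarge $\Lambda$ and $\omega$ so that the curvature conditions hold on $M_2$. \\[-5pt]

\noindent{\bf The frame bundle.}
Let $FM_2$ be the bundle of oriented orthonormal frames $e=(e_1,\dots,e_d)$. It projects to the unit sphere bundle $SM_2$ by $v=e_1$. Tensors are regarded as vector valued functions on $FM_2$ by taking components. Let $B_i$ be the horizontal lift of $e_i$, and let $Y_{ij}$ generate the rotation of $e_i$ towards $e_j$. We give $FM_2$ the metric in which the $B_i$ and the $Y_{ij}$, $i<j$, are orthonormal. All these vector fields preserve volume. We write $Du$ for the array of derivatives of $u$ along them, and $D^ku$ for the array of iterated derivatives of order $k$. The symbols $\norm{\cdot}$ and $(\cdot,\cdot)$ refer to $L^2$ over $M_1$.

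The indices $a,b,c$ run from $2$ to $d$ and are summed when repeated. Put
\[
X=B_1,\qquad H_a=B_a,\qquad V_a=Y_{1a}.
\]
We abbreviate the arrays $(H_au)$, $(V_au)$ and $(Y_{bc}u)$ by $Hu$, $Vu$ and $Yu$. The structure equations give
\begin{equation}\label{eq:comm}
\begin{gathered}
{[X,V_a]}=-H_a,\qquad [H_a,V_b]=\delta_{ab}X,\qquad [X,Y_{bc}]=0,\\
[X,H_a]=R_{ab}V_b+S_{abc}Y_{bc}.
\end{gathered}
\end{equation}
Here $R_{ab}=\langle R(e_a,e_1)e_1,e_b\rangle$ is the Jacobi operator, and $S_{abc}$ is linear in $\Rm$. In particular the flow $\varphi_s$ of $X$ has uniformly bounded differential.

The function $\Rm$ has a uniform modulus of continuity on $FM_2$. Indeed, two frames at a small distance $\ell$ differ by a rotation of size at most $C\ell$ and by parallel transport along a curve of length at most $\ell$. This curve and the geodesic with the same endpoints bound a geodesic cone of area at most $C\ell^2$, by Rauch's theorem. Hence the two parallel transports differ by at most $C\ell^2$. \\[-5pt]

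\noindent{\bf The Riccati equation.}
Each $e\in FM_1$ can be written uniquely as $e=\varphi_{t(e)}(z(e))$, where $z(e)$ is a frame over $\p M_2$ and $t(e)\geq\delta$. The range $\mathcal K$ of $z$ consists of the frames whose geodesic meets $M_1$. It is a compact set, independent of $g$, on which $e_1$ is transversal to $\p M_2$. By the implicit function theorem, $t$ and $z$ have uniformly bounded differentials.

For $z\in\mathcal K$, let $A_z(s)$ be the matrix solution of
\[
A''+R(\varphi_sz)A=0,\qquad A(0)=0,\quad A'(0)=\mathrm{Id},
\]
and set $U(\varphi_sz)=A_z'(s)A_z(s)^{-1}$. This symmetric matrix represents the shape operator of the sphere centred at the point where the geodesic enters $M_2$. It is equivariant under rotations of $e_2,\dots,e_d$, and
\begin{equation}\label{eq:riccati}
XU+U^2+R=0.
\end{equation}
Let $\tilde U=\tilde\chi U$, extended by zero to $FM_2$.

\begin{Lemma}\label{lem:U}
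The functions $U$, $XU$ and $A_z(t)^{-1}$ are uniformly bounded on $FM_1$, and $\tilde U$ has a uniform modulus of continuity. Over $M_1\setminus M$ the function $U$ does not depend on $g$.
\end{Lemma}

\begin{proof}
Suppose $\abs{R}\leq\kappa^2$. Along a maximal geodesic of length $\tau$, the solution $U$ exists for $0<s\leq\tau$. Riccati comparison gives
\[
-\kappa\coth(\kappa(\tau-s))\leq U\leq\kappa\coth(\kappa s).
\]
Thus $U$ is bounded for $\delta\leq s\leq\tau-\delta$, a range that contains the part of the geodesic in $M_1$. By \eqref{eq:riccati}, so is $XU$. The matrix $A_z(\delta)$ is independent of $g$ and $(A^{-1})'=-A^{-1}U$, so $A^{-1}$ is bounded in the same range.

By Gronwall's inequality, $A_z(s)$ and $A_z'(s)$ inherit from $R$ a uniform modulus of continuity in $(z,s)$. This gives the modulus for $\tilde U$. Finally, over $M_1\setminus M$ the shape operator is determined by the differential of the geodesic flow between two points of the collar, and Lemma \ref{lem:extension} applies.
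\end{proof}

By the last statement, every term below in which a derivative falls on $\chi$ or $\tilde\chi$ is uniformly bounded together with its derivatives. This is how the boundary data enter the estimates.

\section{Pestov identity on the frame bundle}

\begin{Proposition}[Pestov identity]\label{prop:pestov}
If $u$ is a smooth vector valued function with compact support in $FM_1^{\mathrm{int}}$, then
\begin{equation}\label{eq:pestov}
\norm{VXu}^2=\norm{(X-U)Vu}^2+(d-1)\norm{Xu}^2-(S_{abc}Y_{bc}u,V_au).
\end{equation}
Consequently
\begin{equation}\label{eq:pestov2}
\norm{Du}\leq C(\norm{VXu}+\norm{Yu}).
\end{equation}
\end{Proposition}

\begin{proof}
Since $VXu-XVu=Hu$, integration by parts and \eqref{eq:comm} give
\begin{align*}
\norm{VXu}^2-\norm{XVu}^2&=(H_au,V_aXu)+(H_au,XV_au)\\
&=([H_a,V_a]u,Xu)-([X,H_a]u,V_au)\\
&=(d-1)\norm{Xu}^2-(RVu,Vu)-(S_{abc}Y_{bc}u,V_au).
\end{align*}
For $W=Vu$, equation \eqref{eq:riccati} yields
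\[
\norm{(X-U)W}^2=\norm{XW}^2+((XU+U^2)W,W)=\norm{XW}^2-(RW,W).
\]
This proves \eqref{eq:pestov}.

Put $G=(X-U)W$, extended by zero. Since $U$ is bounded and $W$ vanishes where an orbit enters $M_1$, we have $\abs{W(e)}\leq C\int_0^L\abs{G(\varphi_{-s}e)}\,ds$. The flow preserves volume, so $\norm{W}+\norm{XW}\leq C\norm{G}$. Now \eqref{eq:pestov} bounds $\norm{Vu}$, $\norm{XVu}$ and $\norm{Xu}$ by the right hand side of \eqref{eq:pestov2}. The bound for $Hu=VXu-XVu$ follows.
\end{proof}

Differentiating the Riccati equation produces a matrix attenuation that depends on $U$. It cannot be treated as an error in \eqref{eq:pestov2}, because its contribution has top order and is not small. We remove it by freezing it along finitely many orbits.

\begin{Proposition}\label{prop:transport}
Let $\cB$ be a fixed affine map from $(d-1)\times(d-1)$ matrices to square matrices. Suppose that $u$ is smooth, is supported over the support of $\chi$, and solves $Xu+\cB(U)u=F$. Then
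\[
\norm{Du}\leq C\bigl(\norm{VF}+\norm{F}+\norm{Yu}+\norm{(1+\abs{DU})u}\bigr).
\]
\end{Proposition}

\begin{proof}
Let $\eta>0$. By Lemma \ref{lem:U} and the bound on $d\varphi_s$, we can choose finitely many smooth functions $\theta_\alpha$ on $\p FM_2$ and points $z_\alpha\in\mathcal K$, independently of $g$, such that $\sum\theta_\alpha^2=1$ on $\mathcal K$ and
\[
\abs{\cB(\tilde U(e))-\cB_\alpha(t(e))}\leq\eta\qquad\text{if }e\in FM_1,\ \theta_\alpha(z(e))\neq0.
\]
Here $\cB_\alpha(s)=\cB(\tilde U(\varphi_sz_\alpha))$. Both $\cB_\alpha$ and $\cB_\alpha'$ are uniformly bounded.

Let $G_\alpha$ solve $G_\alpha'=G_\alpha\cB_\alpha$ with $G_\alpha(0)=\mathrm{Id}$. Then $G_\alpha$ and its inverse are bounded independently of $\eta$. Since $Xt=1$ and $z$ is constant along the flow, the function $u_\alpha=\theta_\alpha(z)G_\alpha(t)u$ satisfies
\[
Xu_\alpha=\theta_\alpha(z)G_\alpha(t)\bigl(F+(\cB_\alpha(t)-\cB(U))u\bigr).
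\]
The differentials of $t$ and $z$ are bounded, so
\begin{align*}
\abs{VXu_\alpha}+\abs{Yu_\alpha}&\leq C\eta\,\abs{\theta_\alpha Vu}+C_\eta\bigl(\abs{VF}+\abs{F}+\abs{Yu}+(1+\abs{DU})\abs{u}\bigr),\\
\abs{\theta_\alpha Du}&\leq C\abs{Du_\alpha}+C_\eta\abs{u}.
\end{align*}
Apply \eqref{eq:pestov2} to each $u_\alpha$, square, and sum over $\alpha$. The resulting term $C\eta^2\norm{Vu}^2$ is absorbed once $\eta$ is fixed small enough.
\end{proof}

\section{Frequency localization}

In this section we prove the geometric version of \eqref{eq:example}. Functions on $SM_2$ are identified with their lifts to $FM_2$, and a symmetric tensor $f$ is identified with the function $f(v,\dots,v)$. For tensors of a fixed rank the various $L^2$ norms are equivalent, and $X$ corresponds to $d^s$.

Write $u=\sum_lu_l$ for the expansion of a function on $SM_2$ in fibrewise spherical harmonics. One has $X=X_-+X_+$, where $X_\pm$ changes the degree by $\pm1$. Horizontal lifts of vector fields on $M_2$ preserve the degree. Hence
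\begin{equation}\label{eq:bessel}
\sum_l\norm{X_-u_l}^2\leq\sum_l\sum_{i=1}^d\norm{B_iu_l}^2=\sum_{i=1}^d\norm{B_iu}^2\leq\norm{Du}^2.
\end{equation}

For compactly supported $u$ and $l\geq2$, the localized Pestov identity \cite[Proposition 4.1]{PS21} has no boundary term. After a nonnegative term is dropped, it reads
\begin{equation}\label{eq:localized}
\alpha_{l-1}\norm{X_-u_l}^2\leq\beta_{l+1}\norm{X_+u_l}^2+(RVu_l,Vu_l),
\end{equation}
where
\[
\alpha_{l-1}=\frac{(2l+d-4)(l+d-2)}{l+d-3},\qquad\beta_{l+1}=\frac{l(2l+d)}{l+1}.
\]
The quotient $q_l=\beta_{l+1}/\alpha_{l-1}$ is at most $1$ when $d\neq3$, and equals $1+(l+1)^{-2}(2l-1)^{-1}$ when $d=3$. In all cases $q_3q_5\cdots q_{2j+1}\leq2$ for every $j$.

\begin{Proposition}\label{prop:small}
Let $u$ and $E$ be smooth functions with compact support in $SM_1^{\mathrm{int}}$, and let $f$ be a symmetric $2$-tensor with $Xu=f+E$. Then for every $\eps>0$,
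\[
\norm{f}\leq\eps\norm{Du}+C_\eps\bigl(\norm{u}+\norm{E}+\norm{\delta^sf}\bigr).
\]
\end{Proposition}

\begin{proof}
For $l\geq3$ the equation gives $X_+u_l+X_-u_{l+2}=E_{l+1}$. We also have $\norm{Vu_l}^2=l(l+d-2)\norm{u_l}^2$. Since the curvature is bounded, \eqref{eq:localized} implies
\[
\norm{X_-u_l}\leq q_l^{1/2}\norm{X_-u_{l+2}}+C_l(\norm{u}+\norm{E}).
\]
Therefore, for every $j\geq0$,
\[
\norm{X_-u_3}\leq\sqrt2\,\norm{X_-u_{3+2j}}+C_j(\norm{u}+\norm{E}).
\]
Given an integer $J$, by \eqref{eq:bessel} there is $0\leq j<J$ with $\norm{X_-u_{3+2j}}\leq J^{-1/2}\norm{Du}$.

Let $p$ be the $1$-form corresponding to $u_1$. The components of degrees $0$ and $2$ of the equation read $f-d^sp=X_-u_3-E_0-E_2$. Thus
\[
\norm{f-d^sp}\leq CJ^{-1/2}\norm{Du}+C_J(\norm{u}+\norm{E}).
\]
In the inner product of tensors, $\norm{f}^2=(f,f-d^sp)-(\delta^sf,p)$. Since $\norm{p}\leq C\norm{u}$, the result follows by taking $J$ large.
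\end{proof}

\section{A priori estimates for the Riccati equation}

Fix an even integer $k\geq2$ and put
\[
N=k+1,\qquad\cN=\norm{D^NU}.
\]
This number is finite for each $g$, because $g$ is smooth. The goal of this section is the following bound.

\begin{Theorem}\label{thm:riccati}
For all $g\in\cS(g_0,\Lambda,\omega)$ one has $\cN\leq C$.
\end{Theorem}

We call a function $E$ that depends on $g$ \emph{negligible} if, for every $\eps>0$,
\[
\norm{E}\leq\eps\cN+C_\eps.
\]

\subsection{Products of derivatives}
We need a Gagliardo--Nirenberg inequality with a small constant. The proof is the integration by parts argument of \cite[Section 12]{Ha82}, with the first step improved by the modulus of continuity.

\begin{Lemma}\label{lem:GN}
For $0<i<N$ and $\eps>0$,
\[
\norm{D^iU}_{L^{2N/i}(FM_1)}\leq(\eps\cN+C_\eps)^{i/N}.
\]
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:U} it suffices to treat an entry $w$ of $\tilde U$, which we may assume is not identically zero. Put $a_i=\norm{D^iw}_{L^{2N/i}}$ for $1\leq i\leq N$. For $2\leq i\leq N-1$ and $p=2N/i$, an integration by parts gives
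\[
\int\abs{D^iw}^p\leq C\int\abs{D^{i-1}w}\,\abs{D^{i+1}w}\,\abs{D^iw}^{p-2}.
\]
By H\"older's inequality,
\begin{equation}\label{eq:convex}
a_i^2\leq Ca_{i-1}a_{i+1}.
\end{equation}

Now let $\eta>0$ and $p=2N$. The function $w$ is uniformly bounded and has a uniform modulus of continuity. By infimal convolution there is a Lipschitz function $w_\eta$ with $\abs{w-w_\eta}\leq\eta$ and $\abs{Dw_\eta}\leq C_\eta$. Write one factor $Dw$ as $D(w-w_\eta)+Dw_\eta$ and integrate by parts in the first term. This gives
\[
\int\abs{Dw}^p\leq C\eta\int\abs{D^2w}\,\abs{Dw}^{p-2}+C_\eta\int\abs{Dw}^{p-1},
\]
and hence $a_1^2\leq C\eta a_2+C_\eta a_1$.

If $a_1\geq2C_\eta$, then \eqref{eq:convex} also holds for $i=1$ with $a_0:=\eta$. It follows that $a_i\leq C\eta^{1-i/N}a_N^{i/N}$. If $a_1<2C_\eta$, then \eqref{eq:convex} gives $a_i\leq C_\eta'a_N^{(i-1)/(N-1)}$, and this exponent is smaller than $i/N$. Since $a_N\leq\cN+C$, the lemma follows by choosing $\eta$ small and using Young's inequality.
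\end{proof}

We assign \emph{weight} $i$ to each component of $D^iU$, and weight $i+1$ to each component of $\nabla^i\Rm$. A \emph{monomial} is a product of such factors, and its weight is the sum of their weights. A \emph{polynomial} is a linear combination of monomials with universal coefficients. Each vector field in $D$ raises the weight by at most one. The vertical fields $Y_{ij}$, and in particular the $V_a$, do not raise the weight of a curvature factor, since they act algebraically on components of tensors.

\begin{Lemma}\label{lem:monomial}
A factor of weight $i$, $0<i<N$, satisfies the estimate of Lemma \ref{lem:GN}. A monomial of weight at most $N$ with no factor of weight $N$ is negligible. Moreover $\norm{\nabla^k\Rm}\leq C\cN+C$.
\end{Lemma}

\begin{proof}
The functions $B_{j_1}\cdots B_{j_{i-1}}R_{ab}$ are components of $\nabla^{i-1}\Rm$. Their values on all frames at a point determine this tensor, because sectional curvatures determine an algebraic curvature tensor. By equivalence of norms on a finite dimensional space and by \eqref{eq:riccati},
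\[
\norm{\nabla^{i-1}\Rm}_{L^p}\leq C\norm{D^{i-1}R}_{L^p}\leq C\norm{D^iU}_{L^p}+C\sum_{r+s=i-1}\bigl\|\abs{D^rU}\,\abs{D^sU}\bigr\|_{L^p}.
\]
Take $p=2N/i$, and use Lemma \ref{lem:GN}, H\"older's inequality and the bounds on $U$ and on the volume. For $i<N$ this gives the first claim, and for $i=N$ it gives the last one. The second claim follows from the first by H\"older's inequality, since factors of weight zero are bounded.
\end{proof}

\subsection{The curvature controls $U$}
Commuting $X$ with $H_a$ produces the term $R_{ab}V_b$, which has too high a weight. We avoid it by using the vector fields
\[
Z_a=H_a+U_{ab}V_b.
\]
By \eqref{eq:comm} and \eqref{eq:riccati},
\begin{equation}\label{eq:commZ}
[X,V_a]=-Z_a+U_{ab}V_b,\qquad[X,Z_a]=-U_{ab}Z_b+S_{abc}Y_{bc}.
\end{equation}
Let $\cD$ be the list $(X,Z_a,V_a,Y_{bc})$, and let $\cD^iU$ be the array of iterated derivatives of $U$ of order $i$ along these fields. Its entries are polynomials of weight at most $i$ without curvature factors. By equivariance, the bracket of $Y_{bc}$ with a member of $\cD$ is a constant linear combination of members of $\cD$. Hence
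\begin{equation}\label{eq:equivariant}
Y_{bc}\,\cD^iU\ \text{ is a constant linear function of }\ \cD^iU.
\end{equation}

\begin{Lemma}\label{lem:up}
One has $\cN\leq C\norm{\nabla^k\Rm}+C$.
\end{Lemma}

\begin{proof}
Let $w=\cD^kU$. By \eqref{eq:riccati},
\[
Xw=-\cD^k(U^2)-\cD^kR+\sum_{j=0}^{k-1}\cD^j\,[X,\cD]\,\cD^{k-1-j}U.
\]
We expand the right hand side using \eqref{eq:commZ} and the Leibniz rule. The terms in which an entry of $w$ is multiplied by a constant or by an entry of $U$ add up to $-\cB(U)w$, where $\cB$ is a universal affine map. Thus $Xw+\cB(U)w=F$, and $F$ consists of terms of three kinds.

(i) Products $\cD^rU\cdot\cD^sU$ with $r+s=k$ and $r,s\geq1$. Their monomials have weight at most $k$ and no factor of weight $k$.

(ii) The terms $\cD^j(S_{abc}Y_{bc}\cD^{k-1-j}U)$. By \eqref{eq:equivariant} their monomials have weight at most $k$. Each has a curvature factor, so its other factors have weight at most $k-1$.

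(iii) The term $\cD^kR$. Each of its monomials has exactly one curvature factor, a component of $\nabla^i\Rm$ with $i\leq k$. A factor $U$ can be created only when the part $U_{ab}V_b$ of some $Z_a$ acts. The first time this happens, $V_b$ falls on the curvature factor and the weight does not increase. So a monomial that contains $U$ or a derivative of $U$ has weight at most $k$, and its factors other than the curvature factor have weight at most $k-1$.

Apart from the single factors $\nabla^i\Rm$ in (iii), each of these monomials and its derivative along $V_a$ have weight at most $N$ and no factor of weight $N$. By Lemma \ref{lem:monomial},
\[
\norm{F}+\norm{VF}\leq C\norm{\nabla^k\Rm}+\eps\cN+C_\eps.
\]
The function $(1+\abs{DU})w$ is negligible, and so is $Yw$ by \eqref{eq:equivariant}. Proposition \ref{prop:transport}, applied to $\chi w$, now gives
\[
\norm{Dw}\leq C\norm{\nabla^k\Rm}+\eps\cN+C_\eps.
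\]

Finally, substituting $H_a=Z_a-U_{ab}V_b$ shows that $D^kU=P(U)w+Q$. Here $P(U)$ is a matrix with entries polynomial in $U$, and the monomials of $Q$ have weight at most $k$ and no factor of weight $k$. Hence $D^NU-P(U)Dw$ is negligible. Taking $\eps$ small proves the lemma.
\end{proof}

\subsection{The curvature is negligible}

\begin{Lemma}\label{lem:down}
The tensor $\nabla^k\Rm$ is negligible.
\end{Lemma}

\begin{proof}
Write $k=2j$, and let $\Delta=\tr\nabla^2$ act on tensors. The operator $\mathcal L=\sum_iB_i^2$ commutes with rotations of the frame. It therefore acts on functions on the sphere bundle, and on tensors it agrees with $\Delta$. Define
\[
T=\Delta^j\Ric-\tfrac12\nabla^2\Delta^{j-1}\Scal,\qquad u=-\mathcal L^j\tr U-\tfrac12X\Delta^{j-1}\Scal.
\]
The trace of \eqref{eq:riccati} is $X\tr U+\tr(U^2)+\Ric=0$. Hence, on $SM_1$,
\[
Xu=T+E,\qquad E=\mathcal L^j\tr(U^2)-[X,\mathcal L^j]\tr U.
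\]

We estimate the terms in Proposition \ref{prop:small}. The polynomials $u$ and $\mathcal L^j\tr(U^2)$ have weight $k$, so they are negligible. Also $\norm{Du}\leq C\cN+C$ by Lemma \ref{lem:monomial}. Each bracket $[X,B_i]$ is vertical with coefficients linear in $\Rm$. Thus $[X,\mathcal L^j]\tr U$ is a sum of products $\nabla^r\Rm\cdot D^sU$ with $r+s=k$ and $s\geq1$, and these are negligible.

By the contracted Bianchi identity $\delta^s\Ric=\frac12d\,\Scal$, the terms of top order in $\delta^sT$ cancel. What remains comes from commuting covariant derivatives. It is a sum of contractions of $\nabla^r\Rm\otimes\nabla^s\Rm$ with $r+s=k-1$, and these are negligible too. Proposition \ref{prop:small}, applied to $\chi u$ and $\chi T$, shows that $T$ is negligible.

It remains to recover $\nabla^k\Rm$ from $T$. Since the curvature is bounded, integration by parts gives
\begin{align}
\norm{\nabla^2Q}&\leq C(\norm{\Delta Q}+\norm{\nabla Q}+\norm{Q}),\label{eq:bochner}\\
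\norm{\nabla\Omega}&\leq C(\norm{d^\nabla\Omega}+\norm{(d^\nabla)^*\Omega}+\norm{\Omega})\label{eq:weitzenbock}
\end{align}
for compactly supported tensors $Q$ and tensor valued $2$-forms $\Omega$. We apply these after multiplying by $\chi$. In what follows the lower order terms are negligible, and so are the terms produced by commuting derivatives, which have weight $k$.

Since $\tr T=\frac12\Delta^j\Scal$, inequality \eqref{eq:bochner} shows that $\nabla^2\Delta^{j-1}\Scal$ is negligible. Hence so is $\Delta^j\Ric$. Applying \eqref{eq:bochner} successively to $\nabla^{2i}\Delta^{j-1-i}\Ric$ for $i=0,\dots,j-1$, we find that $\nabla^k\Ric$ is negligible. Finally let $\Omega=\nabla^{k-1}\Rm$, viewed as a $2$-form in one pair of curvature indices. Up to commutator terms, the second Bianchi identity says that $d^\nabla\Omega=0$ and that $(d^\nabla)^*\Omega$ is linear in $\nabla^k\Ric$. The lemma follows from \eqref{eq:weitzenbock}.
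\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riccati}]
Lemmas \ref{lem:up} and \ref{lem:down} give $\cN\leq C\eps\cN+C_\eps$ for every $\eps>0$, with $C$ independent of $\eps$. Take $C\eps=1/2$.
\end{proof}

\section{Finiteness and stability for the metric}\label{sec:final}

We now deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
Theorem \ref{thm:riccati} holds for arbitrarily large $N$. By Lemma \ref{lem:monomial}, each $\nabla^i\Rm$ is therefore uniformly bounded in $L^p(M_1)$ for every $p<\infty$. So the function $\abs{\nabla^i\Rm}$ is uniformly bounded in $W^{1,p}(M_1)$. Since $M_2$ is simple and has bounded curvature, normal coordinates centred at any point of $M$ are uniformly bi-Lipschitz on a ball of uniform radius contained in $M_1$. Morrey's inequality with $p>d$ finishes the proof.
\end{proof}

\begin{Proposition}\label{prop:compact}
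Every sequence in $\cS(g_0,\Lambda,\omega)$ has a subsequence which, after its terms are replaced by equivalent metrics, converges in $C^\infty(M)$ to a simple metric $g_\infty$ with $\rho_{g_\infty}=\rho_{g_0}$.
\end{Proposition}

\begin{proof}
Fix $x_0\in\p M_2$. For $g$ extended as in Lemma \ref{lem:extension}, put
\[
\psi_g=\exp^g_{x_0}\circ(\exp^{g_0}_{x_0})^{-1}.
\]
By that lemma $\psi_g$ is the identity on the collar, so it restricts to a diffeomorphism of $M$ fixing $\p M$. In the polar coordinates $(s,v)$ of $g_0$ at $x_0$,
\[
\psi_g^*g=ds^2+A_{z(v)}(s)^{T}A_{z(v)}(s),
\]
where $z(v)$ is a local smooth choice of frame at $x_0$ with first vector $v$. By Lemma \ref{lem:U} these metrics are uniformly bounded below on $M$.

To bound their derivatives, let $\Psi(s,v)=\varphi_s(z(v))$, and let $J$ be the matrix of $d\Psi$ in the basis $B_i,Y_{ij}$. The coefficients of $\psi_g^*g$ are quadratic in $J$. By \eqref{eq:comm}, $J$ solves a linear differential equation in $s$, with initial value independent of $g$ and coefficients affine in $\Rm\circ\Psi$. A derivative of order $r$ of $\Rm\circ\Psi$ is a polynomial in the functions $(\nabla^i\Rm)\circ\Psi$, $i\leq r$, and in derivatives of $J$ of order less than $r$. By Theorem \ref{thm:apriori}, Gronwall's inequality and induction on $r$, all derivatives of $J$ are uniformly bounded.

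The Arzel\`a--Ascoli theorem now gives a subsequence of the metrics $\psi_g^*g$ converging in $C^\infty(M_2)$. The limit $g_\infty$ equals $g_0$ on the collar and has the boundary distances of $g_0$. In particular $\p M$ is strictly convex for $g_\infty$. Every $g_\infty$-geodesic segment in the interior of $M_2$ is a limit of minimizing geodesics, so it is minimizing. Hence geodesics in $M$ have bounded length. They have no conjugate points, since they extend as minimizers beyond their endpoints. Thus $(M,g_\infty)$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Suppose that $\cS(g_0,\Lambda,\omega)$ contains a sequence of pairwise inequivalent metrics $g_j$. By Proposition \ref{prop:compact} we may assume that $g_j\to g_\infty$ in $C^\infty(M)$, where $g_\infty$ is simple and $\rho_{g_\infty}=\rho_{g_j}$. Theorem \ref{thm:local}, applied at $g_\infty$, shows that $g_j$ is equivalent to $g_\infty$ for all large $j$. This is a contradiction.
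\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ricci}]
Extend $g$ by Lemma \ref{lem:extension}, which needs no curvature bound. The Ricci tensor is fixed on the collar and the diameter is at most $L$, so $\abs{\Ric}+\abs{\nabla\Ric}\leq C$ on $M_2$. By simplicity, the injectivity radius at points of $M_1$ is at least $\delta$. Under these bounds, every point of $M$ is the centre of a harmonic chart of uniform size in which the metric and its inverse are uniformly bounded in $C^{2,1/2}$ \cite{An90,HH97}. Hence $g\in\cS(g_0,C,\omega)$ with $\omega(r)=Cr^{1/2}$, and Theorem \ref{thm:finite} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lipschitz}]
All operators in this proof refer to $g_0$. We use two known results. First, by \cite[Theorem 2.1]{CDS00}, if $g$ is close enough to $g_0$ in $C^k$, there is a diffeomorphism $\psi$ fixing $\p M$ and close to the identity in $C^{k-1}$ such that $f=\psi^*g-g_0$ satisfies $\delta^sf=0$. Then $f$ is small in $C^{k-2}$. Second, since $I_2$ is s-injective \cite{TT26}, the main theorem of \cite{AS20} gives
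\begin{equation}\label{eq:AS}
\norm{f}_{L^2(M)}\leq C\norm{I_2f}_{H^{1/2}(\p_+SM_1)},
\end{equation}
where $f$ is extended by zero.

We estimate the remainder $r=h_g-\frac12I_2f$, first as a function on $\p_+SM$. Let $\gamma_{x,v}$ be the $g_0$-geodesic with initial vector $(x,v)\in\p_+SM$, and let $\tau(x,v)$ be its exit time from $M$. For $\tilde g$ near $g_0$ in $C^5(M)$, extended to $M_1$ by a fixed extension operator, the vector
\[
(\exp_x^{\tilde g})^{-1}(\gamma_{x,v}(s))
\]
is a $C^4$ function of $(\tilde g,x,v,s)$ by the implicit function theorem. It vanishes at $s=0$ and equals $sv$ when $\tilde g=g_0$. Therefore
\[
\rho_{\tilde g}(x,\gamma_{x,v}(\tau))=\tau\,G(\tilde g,x,v)
\]
with $G$ of class $C^3$. Since $\rho_{g_0+f}=\rho_g$, Taylor's formula in $\tilde g$ gives
\[
r=\tau r_1,\qquad\norm{r_1}_{C^1(\p_+SM)}\leq C\norm{f}_{C^5}^2.
\]

Let $\mu$ be the normal component of $v$. When we pass from $\p_+SM$ to $\p_+SM_1$, first derivatives grow by at most a factor $C/\mu$, and the measure on $\p_+SM_1$ corresponds to one comparable to $\mu$ times the measure on $\p_+SM$. The function $\mu^{-1/2}$ is integrable on $\p_+SM$, and $r$ vanishes where $\mu=0$. So on $\p_+SM_1$,
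\[
\norm{r}_{L^\infty}+\norm{r}_{W^{1,3/2}}\leq C\norm{f}_{C^5}^2.
\]
In local coordinates this implies $\norm{r(\cdot+y)-r}_{L^2}\leq C\abs{y}^{3/4}\norm{f}_{C^5}^2$. Hence $\norm{r}_{H^{1/2}}\leq C\norm{f}_{C^5}^2$.

By Sobolev embedding and interpolation,
\[
\norm{f}_{C^5}^2\leq C\norm{f}_{H^{d+6}}^2\leq C\norm{f}_{L^2}\norm{f}_{H^{2d+12}}.
\]
Inserting this in \eqref{eq:AS} gives
\[
\norm{f}_{L^2}\leq C\norm{h_g}_{H^{1/2}}+C\norm{f}_{L^2}\norm{f}_{H^{2d+12}}.
\]
For $k=2d+14$ and $\eps$ small, the last term is absorbed.
\end{proof}

\begin{Remark}
The modulus $\omega$ is used only to obtain a modulus of continuity for $U$, which enters in Proposition \ref{prop:transport} and Lemma \ref{lem:GN}. With a curvature bound alone, $U$ is still bounded, but the quadratic terms of the differentiated Riccati equation have the same size as $\cN$ and our argument does not absorb them. We do not know whether Theorem \ref{thm:finite} holds under that weaker hypothesis.
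\end{Remark}

\end{document}
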